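\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Dtil}{\widetilde{D}}
\newcommand{\Util}{\widetilde{U}}
\newcommand{\btil}{\widetilde{\beta}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\newcommand{\isom}{\cong}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Res}{Res}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
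\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{On maximal $p$-rank representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H37; 14H30, 20C20, 14F20}
\keywords{$p$-rank, Galois module, wild ramification}

\begin{abstract}
Let a finite group $G$ act on a curve $X$ in characteristic $p>0$. Stalder
determined the core of the $p$-rank representation of $G$ from local data, and
observed that its projective part cannot be so determined. We find the largest
projective part that the local data allow, with no restriction on $p$, on $G$ or
on wild ramification.

First, we bound each Borne invariant by an explicit local expression, which for
symplectic modules includes a parity term. Secondly, all these bounds are attained
simultaneously, for any realizable local data, in every genus of $X/G$ above a
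constant depending only on $G$ and $p$. For $p$-solvable $G$ they are attained on a
dense open part of the moduli space, so that the local data and the genus determine
the whole $p$-rank representation of the general curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let a finite
group $G$ act faithfully on a smooth, complete, connected curve $X$ over $k$, with
quotient $Y$ of genus $g$. The \emph{$p$-rank representation} is the dual of
$H^1(X_{et},\FF_p)\otimes k$. It is the sum of its \emph{core}, which has no
projective summand, and of the projective covers of the simple modules $S$, taken
with certain multiplicities $b(G,S)$, the \emph{Borne invariants}.

After work of Nakajima \cite{Nak2} on $p$-groups and of Borne \cite{Bor} on free
actions, Stalder \cite{Sta} computed the core for every action from the stabilizers
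of points. The Borne invariants jump in families, so the most one can ask of local
data is that they determine the largest values. For groups of order prime to $p$,
Bouw \cite{Bou} gave an upper bound. It has been shown to be attained for generic
\'etale abelian covers \cite{Nak1,Zha} and for generic abelian covers of the line
\cite{Bou,LMS,Bla}. On the other hand, Raynaud \cite{Ray2} found non-ordinary
\'etale covers of the generic curve of each genus $g\ge2$. In the presence of wild
ramification, Pink \cite{Pin} and Miller \cite{Mil} bounded the Euler characteristic
of $\FF_p$-sheaves by local terms, and Miller asked in what sense equality holds
generically.

Our concern is the modular case, where $p$ divides $|G|$ and the ramification may be
arbitrarily wild. Theorem \ref{theoremA} says that $b(G,S)\le\beta(S)$, where
\begin{equation}\label{beta}
\beta(S):=(g-1)\dim S+\dim S^G-d(S)+\min_{i\in\ZZ}\Bigl(\sum_{y\in Y}v_y(S_i)-\eps(S_i)\Bigr).
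\end{equation}
Here the $S_i$ are the Frobenius twists of $S$, the integer $d(S)$ is the dimension
of Stalder's locally trivial cohomology, $v_y$ is a local conductor, and
$\eps\in\{0,1\}$ is a parity computed from local terms, which vanishes unless $S$ is
symplectic.

The main result, Theorem \ref{theoremB}, is that \eqref{beta} is the exact maximum.
There is a constant $g_0(G,p)$ such that for all local data which occur at all, and
all $g\ge g_0(G,p)$, a single curve has $b(G,S)=\beta(S)$ for every $S$. The constant
depends neither on the number of branch points nor on their conductors. If $G$ is
$p$-solvable, then by Theorem \ref{theoremC} such curves are dense in every component
of the moduli space. For other groups we do not know whether every component contains
one.

The proof of Theorem \ref{theoremB} has two parts. In Section \ref{handles} we show
that attaching a general handle to $Y$ moves Frobenius towards its largest possible
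rank. In Section \ref{uniform} we show that, after a deformation, the number of handles
needed is independent of the ramification.

\section{Borne invariants and the Frobenius morphism}

A \emph{$G$-curve} is a curve $X$ with an action as above. We write $\pi:X\to Y$ for
the quotient map, and choose a nonempty finite set $\Sigma\subset Y$ containing the
branch points. Put $U=Y\setminus\Sigma$ and $\Util=\pi^{-1}(U)$, and let $\Dtil$ be the
reduced divisor over $\Sigma$. Given $y\in Y$, the letter $x$ denotes a point above
it. We write $\OO_x$, $\mm_x$, $K_x$ for the \emph{completed} local ring, its maximal
ideal and its fraction field, and likewise at $y$. The \emph{local data} of $X$ are the
$G$-covers of formal discs obtained by completing $\pi$ at the points of $\Sigma$, up to
isomorphism. We identify local data with their extensions to larger algebraically
closed fields.

For a $G$-invariant reduced effective divisor $D\subset\Dtil$, let $V_D$ be the part of
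$H^0(X,\Omega_X(D))$ on which the Cartier operator is bijective. For $S\in\Irr G$, let
$b(G,D,S)$ be the multiplicity of the projective cover $P_G(S)$ as a summand of $V_D$,
and put $b(G,S)=b(G,\emptyset,S)$. Let $R_D$ be the permutation module
$k[\Dtil\setminus D]$ if $D\ne\emptyset$, and the kernel of the augmentation
$k[\Dtil]\to k$ otherwise. Finally, put
$\Omega_G(R_D)=\ker(P_G(R_D)\to R_D)$ and
\[d(S):=\dim\ker\Bigl(H^1(G,S)\To\prod_{y\in\Sigma}H^1(G_x,S)\Bigr).\]

\begin{thm}[Nakajima, Stalder]\label{stalder}
The module $V_{\Dtil}$ is projective. There is a projective module $P$ with
$V_D\isom\Omega_G(R_D)\oplus P$ and $V_{\Dtil}\isom P_G(R_D)\oplus P$, and
$\Omega_G(R_D)$ is the core of $V_D$. Moreover,
\[b(G,\Dtil,S)=b(G,S)+\sum_{y\in\Sigma}\dim S^{G_x}-\dim S^G+d(S).\]
\end{thm}
\begin{proof}
\cite[Proposition 4.5, and the proofs of Theorems 4.8 and 5.4]{Sta}.
\end{proof}

Fix $q=p^f$ such that all simple modules can be given by matrices over $\FF_q$, and
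choose such matrices. Raising their entries to the power $p^i$ defines the twist
$S_i$, so that $S_f=S_0=S$. Raising coordinates to the $p$-th power defines a map $F$
from equivariant $S$-valued functions to equivariant $S_1$-valued functions. We set
\[E_y(S)=(S\otimes K_x)^{G_x},\qquad M_y(S)=(S\otimes\mm_x)^{G_x},\qquad
L(S)=(S\otimes\OO(\Util))^G,\]
and let $E(S)$ and $M(S)$ be the products of the first two over $y\in\Sigma$. The
argument $S$ is omitted when it is clear. The vector bundle
$\EE=(S\otimes\pi_*\OO_X(-\Dtil))^G$ on $Y$ has no nonzero global sections, and
\[H(S):=H^1(Y,\EE)=E/(L+M).\]

Let $t$ be a local parameter at each point of $\Sigma$. A \emph{lattice} is a
$k$-subspace $W\subset E$ lying between $t^mM$ and $t^{-m}M$ for some $m$. By Serre
duality, the dual of $E/(L+W)$ consists of the forms
$\eta\in(S^*\otimes\Omega(\Util))^G$ such that
$\sum_{y\in\Sigma}\Res_y\langle z,\eta\rangle=0$ for all $z\in W$. Here, as always
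below, an invariant differential is regarded as a differential on $Y$, and residues
are taken on $Y$.

\begin{defn}
Let $v_y(S)$ be $1/|G_x|$ times the order at $x$ of the determinant of an
$\OO_y$-basis of $(S\otimes\OO_x)^{G_x}$. This is the $v$-function of the wild McKay
correspondence \cite{WY}, up to the choice between $S$ and $S^*$.
\end{defn}

\begin{prop}\label{stablerank}
For $S\in\Irr G$, the dimension of $H(S)$ is
\[h(S):=(g-1)\dim S+\sum_{y\in\Sigma}\bigl(v_y(S)+\dim S^{G_x}\bigr),\]
and for large $n$ the rank of $F^n:H(S)\to H(S_n)$ is $b(G,\Dtil,S)$.
\end{prop}
\begin{proof}
Pulling back to $X$ shows that $(S\otimes\pi_*\OO_X)^G$ has degree $-\sum v_y(S)$. Since
$\OO_x=k\oplus\mm_x$, the colength of $\EE$ in this bundle is $\sum\dim S^{G_x}$.
Riemann--Roch gives the first claim.

Let $H_X=H^1(X,\OO_X(-\Dtil))$. Its semisimple part is dual to the projective module
$V_{\Dtil}$. Hence the semisimple part of $(S\otimes H_X)^G$ under $F^f$ is
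$\Hom_G(V_{\Dtil},S)$, of dimension $b(G,\Dtil,S)$. Now $H_X$ is the quotient of
$\prod_{x\in\Dtil}K_x$ by $\OO(\Util)\oplus\prod\mm_x$, and
$H^1(G,S\otimes\OO(\Util))=0$ because $\Util\to U$ is \'etale and $U$ is affine. This
gives an exact sequence
\[0\To H(S)\To(S\otimes H_X)^G\To\prod_{y\in\Sigma}H^1(G_x,S\otimes\mm_x).\]
It remains to see that $F^f$ is nilpotent on the last term. Choose $a\in K_x$ of trace
$1$. A cocycle $(c_\sigma)$ is, up to sign, the coboundary of
$\sum\sigma(a)c_\sigma$. This element lies in $S\otimes\mm_x$ once the $c_\sigma$ vanish
to sufficiently high order.
\end{proof}

\section{The upper bound}

We put $\ol E_y=E_y(S)/FE_y(S_{-1})$ and $\ol E=\prod_{y\in\Sigma}\ol E_y$, and denote
images in these spaces by a bar. Note that $FE_y(S_{-1})$ is the kernel of $d$. The
preimages of $L(S)$ and $M(S)$ under $F$ are $L(S_{-1})$ and $M(S_{-1})$, so
\begin{equation}\label{kernel}
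\ker\bigl(F:H(S_{-1})\to H(S)\bigr)\isom\ol L\cap\ol M .
\end{equation}

Suppose that $S\in\Irr G$ is \emph{symplectic}, that is, it has a nondegenerate
invariant alternating form. We identify $S$ with $S^*$ by this form. The pairing
$\Res_y\langle z,dz'\rangle$ on $\ol E_y$ is then symmetric and perfect. It is the
twist by $S$ of Raynaud's pairing on locally exact differentials \cite{Ray1}. We need a
quadratic refinement which also works for $p=2$.

Applying $F^2$ to a symplectic $K_y$-basis of $E_y(S_{-2})$ gives a symplectic basis
$e_i,e_i'$ of $E_y(S)$. Let $M_y^\circ$ be its $\OO_y$-span, and set
\[Q_y\Bigl(\sum_i a_ie_i+b_ie_i'\Bigr):=\sum_i\Res_y(a_i\,db_i).\]
This is a quadratic form on $\ol E_y$ whose polar form is the above pairing. A subspace
is \emph{Lagrangian} if it is its own orthogonal and the quadratic form vanishes on it;
$\ol M{}_y^\circ$ is an example. For commensurable Lagrangians put
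$[A:B]=\dim A/(A\cap B)\bmod2$. In every characteristic we have
\begin{equation}\label{families}
[A:B]+[B:C]=[A:C].
\end{equation}
In finite dimension this expresses the division of the Lagrangians into two families
\cite[Chapter III]{Che}. In general, pass to $I^\perp/I$ for $I=A\cap B\cap C$.

\begin{prop}
The form $Q_y$ does not depend on the basis, and any two choices $A,B$ of
$\ol M{}_y^\circ$ satisfy $[A:B]=0$.
\end{prop}
\begin{proof}
For odd $p$, the form $Q_y$ is determined by its polar form. For $p=2$, a change of basis
alters the bilinear form $\sum a_ib_i'$ by a symmetric form with coefficients in
$K_y^4$. It therefore alters $\sum a_i\,db_i$ by an exact differential and by terms
$c^4a\,da=(c^2a)\,d(c^2a)$. A differential $w\,dw$ has residue zero, since the terms of
indices $n$ and $-n$ in $\sum nw_{-n}w_n$ cancel.

By the elementary divisor theorem for self-dual lattices in $E_y(S_{-2})$, two choices
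of $M_y^\circ$ have bases $e_i,e_i'$ and $t^{p^2c_i}e_i,t^{-p^2c_i}e_i'$ with $c_i\ge0$.
Then $\dim A/(A\cap B)=(p^2-p)\sum c_i$ is even.
\end{proof}

\begin{defn}
If $S$ is symplectic and $\ol M_y$ is Lagrangian for every $y\in\Sigma$, we define
$\eps(S)\in\{0,1\}$ by
\[\eps(S)\equiv\sum_{y\in\Sigma}[\ol M_y:\ol M{}_y^\circ]\pmod 2.\]
In all other cases we set $\eps(S)=0$.
\end{defn}

Unramified points contribute nothing to $v_y$ or $\eps$. Thus the number $\beta(S)$ of
\eqref{beta} depends only on $g$ and on the local data at the branch points.

We equip $\ol E$ with $Q=\sum_{y\in\Sigma}Q_y$. Using a symplectic basis over $k(Y)$, the
residue theorem shows that $Q$ vanishes on $\ol L$. A form on $U$ orthogonal to
$FE(S_{-1})$ is killed by the Cartier operator, so it lies in $dL$, as $U$ is affine.
Hence for every lattice $W$ the dual of $\ol E/(\ol L+\ol W)$ is
$\ol L\cap\ol W{}^\perp$. If $\ol W\subset\ol W{}^\perp$, the exact sequence
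\[0\to\ol L\cap\ol W\to\ol L\cap\ol W{}^\perp\to\ol W{}^\perp/\ol W\to
\ol E/(\ol L+\ol W)\to\ol E/(\ol L+\ol W{}^\perp)\to0\]
therefore gives
\begin{equation}\label{index}
\dim\ol E/(\ol L+\ol W)=\dim(\ol L\cap\ol W{}^\perp)
=\dim(\ol L\cap\ol W)+\tfrac12\dim(\ol W{}^\perp/\ol W).
\end{equation}

The next argument is adapted from Mumford's treatment of theta characteristics \cite{Mum}.

\begin{prop}\label{parity}
If $S$ is symplectic and $\ol M$ is Lagrangian, then $h(S_{-1})=h(S)$ and
$\dim(\ol L\cap\ol M)\equiv\eps(S)\pmod 2$.
\end{prop}
\begin{proof}
By \eqref{kernel} and \eqref{index}, the kernel and cokernel of $F:H(S_{-1})\to H(S)$
have the same dimension. Enlarging $\Sigma$ extends source and target by spaces on which
$F$ is bijective, so it does not change the kernel. We may therefore assume that
$L(S_{-2})$ has a symplectic $\OO(U)$-basis, and use this basis to define
$M^\circ=\prod M_y^\circ$. Then $\ol L\cap\ol M{}^\circ$ is a direct sum of $\dim S$
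copies of one vector space, so its dimension is even.

Let $I=\ol M\cap\ol M{}^\circ$. By \eqref{index}, the image of $\ol L\cap I^\perp$ in
$I^\perp/I$ is Lagrangian. Applying \eqref{families} to it, to $\ol M/I$ and to
$\ol M{}^\circ/I$ yields
\[\dim(\ol L\cap\ol M)-\dim(\ol L\cap\ol M{}^\circ)\equiv[\ol M:\ol M{}^\circ]
\equiv\eps(S).\qedhere\]
\end{proof}

\begin{thm}\label{theoremA}
For every $G$-curve and every $S\in\Irr G$ we have $b(G,S)\le\beta(S)$.
\end{thm}
\begin{proof}
Put $\btil(S)=\min_i(h(S_i)-\eps(S_i))$. Theorem \ref{stalder} and the formula for $h$ give
\begin{equation}\label{defect}
\beta(S)-b(G,S)=\btil(S)-b(G,\Dtil,S).
\end{equation}
By Proposition \ref{parity}, the rank of $F:H(S_{i-1})\to H(S_i)$ is at most
$h(S_i)-\eps(S_i)$. Now apply Proposition \ref{stablerank}.
\end{proof}

\begin{defn}
A $G$-curve is \emph{maximal} if $b(G,S)=\beta(S)$ for all $S\in\Irr G$.
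\end{defn}

\begin{rem}
Let $G_x$ be tame of order $e$, acting on a parameter $u$ through the character
$\chi$. If $S|_{G_x}=\bigoplus\chi^{-a_i}$ with $0\le a_i<e$, then $v_y(S)=\sum a_i/e$.
If $S$ is symplectic, we may write instead
$S|_{G_x}=\bigoplus(\chi^{-c_i}\oplus\chi^{c_i})$ with $0\le c_i<e$. Then $\ol M_y$ is
Lagrangian, and counting monomials in $u$ shows that the contribution of $y$ to
$\eps(S_2)$ is
\[\sum_i\bigl(\lfloor p^2c_i/e\rfloor-\lfloor pc_i/e\rfloor\bigr).\]
For example, for odd $p$ the quaternion group acts on the curve $w^2=z^5-z$ with $g=0$
and three branch points of order $4$. Its two-dimensional module has
$\beta(S)=1-\eps(S)$, and $\eps(S)=1$ exactly for $p\equiv5,7\pmod 8$. These are the
well-known supersingular primes of this curve.
\end{rem}

\begin{rem}
If $G_x$ has order $p$ and ramification break $j$, each Jordan block of size $r$
contributes $\sum_{0<i<r}\lceil ij/p\rceil$ to $v_y(S)$. One sees this by expanding in
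powers of an Artin--Schreier generator. So $\beta$ depends on the wild conductors, which
affect neither the core nor the Deuring--Shafarevich formula.
\end{rem}

\section{Attaching handles}\label{handles}

A $G$-cover of nodal curves is \emph{admissible} at a node if it is tame there, and the
stabilizer acts on the two branches by inverse characters. We use formal patching
\cite{HS,Wew} in the following form. Let $X_0\to Y_0$ be a $G$-cover which is admissible
at the nodes and \'etale outside the nodes and a finite set $\Sigma$ of smooth points.
Let $\YY$ be a deformation of $Y_0$ over a complete local noetherian $k$-algebra, with
sections through $\Sigma$ and formal parameters along them. At each node of
ramification index $e$, suppose given an equation $t_1t_2=a^e$ for $\YY$. Then $X_0$
extends uniquely to a cover $\XX\to\YY$ which is constant along the sections in the
given parameters, has the equations $u_1u_2=a$ at the nodes, and is \'etale elsewhere.

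Let $R=k[[s]]$. If $\XX/R$ is obtained in this way from a $G$-curve $X$, we call its
geometric generic fibre a \emph{deformation} of $X$. It has the same local data. The
ranks of the maps $F^n$ cannot decrease under deformation.

\begin{defn}
Let $x_1,x_2\in\Util$ have distinct images $y_1,y_2$, with local parameters $t_1,t_2$.
Identify $\sigma x_1$ with $\sigma x_2$ for all $\sigma\in G$. Smooth the quotient curve
over $R$ by the equation $t_1t_2=s$, keeping the formal family constant away from the
node, and extend the cover. We say that the geometric generic fibre $X^+$ is obtained by
\emph{attaching a handle}. It is a $G$-curve with the same local data as $X$ and with
quotient genus $g+1$.
\end{defn}

A handle is \emph{general} if $(x_1,x_2)$ lies in a suitable dense open subset of
$X\times X$. A lattice $W$ for $X$ gives a lattice $W^+$ for $X^+$ by extension of
scalars. For $n\ge1$ we put
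\begin{align*}
C_n(W)&:=E/(L+W+F^nE(S_{-n})),\\
A_n(W)&:=\{dz: z\in L\cap(W+F^nE(S_{-n}))\}.
\end{align*}
The following computation is an algebraic counterpart of the classical formula for the
variation of periods at a node \cite{Fay}.

\begin{prop}\label{variation}
Let $S$ be simple and nontrivial, and let $W\subset E(S)$ be a lattice.
\begin{enumerate}
\item For every handle, $\dim C_n(W^+)\le\dim C_n(W)$. This also holds for trivial $S$.
\item Let $0\ne\omega\in A_n(W)$ and $C_n(W)\ne0$. Then either the inequality is strict for
a general handle, or $S$ is symplectic and $C_n(W)^*=k\omega$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1:} Let $W'=W+F^n(t^{-m}M(S_{-n}))$, with $m$ so large that
$C_n(W)=E/(L+W')$ and that the elements of $L(S_{-n})\cap t^{-m}M(S_{-n})$ take
arbitrary pairs of values at $x_1,x_2$. Then any $z\in L$ can be made to satisfy
$z(x_1)=z(x_2)$ by adding an element of $L\cap W'$ with differential zero.

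The bundle $\EE$ extends to $\YY$. For large $m'$, expansion along $\Sigma$ is a map of
finite free $R$-modules
\[\alpha:H^0(\YY,\EE(m'\Sigma))\To(t^{-m'}M/W')\otimes_kR,\]
compatible with base change. Sections on the special fibre are the sections on $Y$ with
$z(x_1)=z(x_2)$. By the choice of $m$, the cokernel of $\alpha\bmod s$ is thus $C_n(W)$.
The cokernel on the geometric generic fibre surjects onto $C_n(W^+)$. This proves (1).

\emph{Step 2:} Suppose that equality holds in (1). Then $\coker\alpha$ is free, so every
element of the kernel modulo $s$ lifts to $\ker\alpha$. For large $m$ we can write
$\omega=dz_0$ with $z_0\in L\cap W'$ and $z_0(x_1)=z_0(x_2)$. Lift $z_0$ to
$z\in\ker\alpha$. Away from the node, $z\equiv z_0+sz_1\pmod{s^2}$, where $z_1$ is regular
on $U\setminus\{y_1,y_2\}$ and lies in $W'$ at $\Sigma$.

At the node we have $z=c+\sum_{i>0}(a_it_1^i+b_it_2^i)$, with coefficients in
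$S\otimes R$. Substituting $t_2=s/t_1$ shows that the polar part of $z_1$ at $x_1$ is
$b_1(0)/t_1$, where $b_1(0)$ is the value of $\omega/dt_2$ at $x_2$. The same holds with
the two points exchanged. For $\eta\in C_n(W)^*$, the residue theorem for
$\langle z_1,\eta\rangle$ now gives
\begin{equation}\label{petri}
\langle\omega(x_2),\eta(x_1)\rangle+\langle\omega(x_1),\eta(x_2)\rangle=0.
\end{equation}

\emph{Step 3:} If the first alternative of (2) fails, then \eqref{petri} holds
identically on $X\times X$ for all $\eta$. Fix $\eta\ne0$. Dividing $\omega$ and $\eta$ by a
nonzero rational form on $Y$ gives equivariant rational maps $\phi$ and $\psi$ from $X$
to $S$ and $S^*$. Their values span these modules, by simplicity. By \eqref{petri}, every
linear relation among values of $\phi$ holds for the corresponding values of $\psi$. So
$\psi=J\phi$ for an isomorphism of modules $J:S\to S^*$, and $J$ is skew-symmetric by
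\eqref{petri}.

The form $J$ is alternating also if $p=2$, for then $a\mapsto\langle a,Ja\rangle$ is the
square of an invariant linear form, and $S$ is nontrivial. Since $J$ is unique up to a
scalar, the second alternative holds.
\end{proof}

Call $S\in\Irr G$ \emph{normalized} if $h(S)\le h(S_i)$ for all $i$. This depends only on
the local data, and every simple module has a normalized twist. Put
$\kappa(S)=\dim\ker(F^f|H(S))$.

\begin{prop}\label{termination}
If $Y$ is ordinary, then attaching successively $m$ general handles to $X$ gives a
maximal curve, provided that $m\ge4f\kappa(S)$ for all normalized $S$.
\end{prop}
\begin{proof}
The right side of \eqref{defect} is the same for all twists of $S$, so let $S$ be
normalized. Let $\kappa_n$ be the dimension of the kernel of $F^n:H(S)\to H(S_n)$. The
cokernel of this map is $C_n(M(S_n))$, so
\begin{equation}\label{coker}
\dim C_n(M(S_n))=h(S_n)-h(S)+\kappa_n.
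\end{equation}
A handle raises each $h(S_n)$, and hence $\btil(S)$, by $\dim S$. By Proposition
\ref{variation} it raises no $\kappa_n$. So the equality $b(G,S)=\beta(S)$, once reached,
is preserved. For trivial $S$ it holds from the start, since $Y$ is ordinary. Let $S$ be
nontrivial.

\emph{Step 1:} If $S$ is symplectic, then for each $1\le n\le f$ with $h(S_n)=h(S)$ we
define, for the module $S_n$,
\[W_n=\{z\in M:\ \ol z\in\ol M{}^\perp,\ Q(z)=0\},\qquad
\lambda_n=\dim(\ol L\cap\ol W_n).\]
This is a lattice, since $Q$ is additive on $\ol M\cap\ol M{}^\perp$, and its formation
commutes with extension of $k$. By \eqref{index},
\begin{equation}\label{lambda}
\dim C_1(W_n)=\lambda_n+\tfrac12\dim(\ol W{}_n^\perp/\ol W_n).
\end{equation}
The last term is local, so no handle raises $\lambda_n$. Furthermore,
\[\lambda_n\le\dim(\ol L\cap\ol M{}^\perp)=\dim C_1(M)\le\dim C_n(M)=\kappa_n.\]
Let $\Psi$ be the sum of $\kappa_1,\dots,\kappa_{2f}$ and of the $\lambda_n$ which are
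defined. As $\kappa_{2f}\le2\kappa_f$, we have $0\le\Psi\le4f\kappa(S)$. A general handle
is general for all $S$ at once. It therefore suffices to show that $b(G,S)=\beta(S)$
unless a general handle lowers $\Psi$.

\emph{Step 2:} Assume that it does not, and suppose that $\kappa_n>\kappa_{n-1}$ for some
$n\le2f$. Choose $\xi\in E(S)$ whose class is killed by $F^n$ but not by $F^{n-1}$. Write
$F^n\xi=z-w$ with $z\in L(S_n)$ and $w\in M(S_n)$. If $dz$ were zero, both $z$ and $w$
would be images under $F$, and $F^{n-1}$ would kill the class of $\xi$. So
$0\ne dz\in A_n(M(S_n))$.

The dimension \eqref{coker} is positive, since $S$ is normalized. By Proposition
\ref{variation}, the module $S$ is symplectic and $C_n(M(S_n))^*=k\,dz$. In particular
$h(S_n)=h(S)$ and $\kappa_n=1$.

\emph{Step 3:} If $\kappa_f=0$, then $b(G,\Dtil,S)=h(S)\ge\btil(S)$ and we are done.
Otherwise Step 2 shows that $\kappa_f=\kappa_{2f}=1$, so $b(G,\Dtil,S)=h(S)-1$. Take
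$n\le f$, $z$ and $w$ as in Step 2. It remains to prove that $\eps(S_n)=1$.

We have $\ol z=\ol w\in\ol M$. Moreover $dz$ is orthogonal to $M$, and $Q(z)=0$ because
$z\in L$. Hence $w\in W_n$, so that $\lambda_n\ge1$ and $dz\in A_1(W_n)$. Proposition
\ref{variation} forces $\dim C_1(W_n)=1$. By \eqref{lambda} we get $\lambda_n=1$ and
$\ol W{}_n^\perp=\ol W_n$. Since $\ol W_n\subset\ol M\subset\ol W{}_n^\perp$, the space
$\ol M=\ol W_n$ is Lagrangian and meets $\ol L$ in a line. Proposition \ref{parity} gives
$\eps(S_n)=1$.
\end{proof}

\section{The kernel of Frobenius after deformation}\label{uniform}

The obvious estimate $\kappa(S)\le h(S)$ grows with the ramification. We replace it by
one which does not. The idea of obstructing a Harder--Narasimhan filtration by deforming
the curve, and in dual form the next proposition, are taken from the work of Landesman and
Litt \cite{LL} in characteristic zero. In characteristic $p$ the obstruction may first
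appear in arbitrarily high order.

\begin{prop}\label{negative}
Let $\TT$ be a vector bundle of rank at most $g$ on a curve of genus $g$, all of whose
nonzero subsheaves have negative degree. Then $H^0(\TT(y))=0$ for all but finitely many
points $y$.
\end{prop}
\begin{proof}
Otherwise choose $0\ne\tau_y\in H^0(\TT(y))$ for infinitely many $y$. Each $\tau_y$ has a
pole at $y$. Let $\tau_{y_1},\dots,\tau_{y_m}$ be a basis of their span over the function
field. The determinant of the map from $\bigoplus\OO(-y_i)$ to its saturation in $\TT$
vanishes on an effective divisor $\Delta$ of degree less than $m\le g$. By Cramer's rule,
$\tau_y=\sum c_i\tau_{y_i}$ with $c_i\in H^0(\OO(\Delta+y))$. If $y$ is not in $\Delta$ or
among the $y_i$, some $c_i$ has a pole at $y$. By Riemann--Roch, all sections of
$\Omega(-\Delta)$ then vanish at $y$. But this sheaf has a nonzero section, as
$\deg\Delta<g$.
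\end{proof}

\begin{prop}\label{bounded}
Let $g\ge\max(|G|,q)$, and let $S$ be normalized. After finitely many deformations of $X$
we have $\kappa(S)\le|G|q^2g$.
\end{prop}
\begin{proof}
\emph{Step 1:} Let $K=k(Y)$, let $Y'$ be the curve with function field $K^q$, and put
$E_K=(S\otimes k(X))^G$ and $E'=F^fE_K$. The sheaf $\BB=\EE/F^f\EE$ is a vector bundle on
$Y'$ of rank $\rho=(q-1)\dim S$, with generic fibre $E_K/E'$. We have $\chi(\BB)=0$ and
$h^0(\BB)=\kappa(S)$. Using the relative Frobenius morphism, $\BB$ extends to every
deformation over $R$.

Its Harder--Narasimhan polygon can only go down under deformation \cite{Sha}. So we may
assume that the polygon is unchanged by any further sequence of deformations. The
filtration then extends, by subbundles, to each of them. If consecutive slopes differ by
at most $g$, the largest slope $\mu$ is at most $g-1+(\rho-1)g$, whence
\[h^0(\BB)\le\rho(\mu+1)\le\rho^2g\le|G|q^2g.\]

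Assume instead that the slopes jump by more than $g$ at a step $\NN$ of the filtration.
We will derive a contradiction. We have $\chi(\NN)>0$ and
\begin{equation}\label{gap}
\Hom(\NN,(\BB/\NN)(gy))=0\quad\text{for all $y\in Y'$}.
\end{equation}
In particular $\NN$ has at most one extension to any infinitesimal deformation. Let
$N\subset E_K$ be the preimage of its generic fibre.

We use the following deformations, which are Schiffer variations. Let $t\in K$ be a
parameter at $y\in U$, let $\partial^{(j)}$ be the associated Hasse derivatives, and let
$\theta\in K$. Glue the constant formal families over $Y\setminus\{y\}$ and over a small
neighbourhood of $y$ by the $G$-equivariant automorphism
\[\sigma_\theta=\sum_{j\ge0}s^j\theta^j\partial^{(j)},\qquad t\longmapsto t+s\theta.\]
Let $\NN_s$ be the extension of $\NN$. By uniqueness, if $\sigma_\theta$ preserves $N[s]$
modulo $s^j$, then $\NN_s$ is constant modulo $s^j$ in both charts.

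\emph{Step 2:} We claim that $N$ is stable under $\theta^j\partial^{(j)}$ for all
$\theta\in K$ and $j<q$. Otherwise take a counterexample with $j$ minimal. The operator is
$K^q$-linear and kills $E'$, so it induces a nonzero rational homomorphism $\psi$ from
$\NN$ to $\BB/\NN$. Multiplying $\theta$ by $t^q$ multiplies $\psi$ by $(t^q)^j$. Hence we
may assume that $\psi$ has a pole of order between $1$ and $j$ at $y\in Y'$.

Modulo $s^{j+1}$, the subbundle $\NN_s$ is given in the two charts by the graphs of
$s^j\tau_0$ and $s^j\tau_1$, for regular homomorphisms $\tau_0,\tau_1$ from $\NN$ to
$\BB/\NN$. The gluing condition is $\tau_0-\tau_1=\pm\psi$. Since $j<g$, the homomorphism
$\tau_0$ contradicts \eqref{gap}.

\emph{Step 3:} We have $E_K=\bigoplus_{0\le m<q}t^mE'$, and $t^j\partial^{(j)}$ acts on the
$m$-th summand by $\binom mj$. The matrix of these binomial coefficients is invertible.
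Hence $N=\bigoplus t^mN_m$ for $K^q$-subspaces $N_m\subset E'$, with $N_0=E'$. If $p^i$
exactly divides $m>0$, then $\binom m{p^i}\ne0$ in $k$. The operators
$t^{ap^i}\partial^{(p^i)}$, $a\in\ZZ$, then show that $N_m\subset N_{m'}$ for all $m'$
divisible by $p^i$. So $N_m$ depends only on the power of $p$ in $m$, and
\begin{equation}\label{flag}
N=\sum_{i=0}^fK^{p^i}P_i,\qquad\text{where }P_i=\{w\in E':K^{p^i}w\subset N\}.
\end{equation}
The $P_i$ form a flag $P_0\subset\dots\subset P_f=E'$.

If each $P_i$ were $0$ or $E'$, we would have $\NN=F^i\EE(S_{-i})/F^f\EE(S)$ for some $i$,
and $\chi(\NN)=h(S)-h(S_{-i})\le0$. So the flag is nontrivial. It corresponds to an
equivariant map $\varphi$ from $X$ to a flag variety of $S$, which is nonconstant because
$S$ is simple. Let $\ell\ge f$ be maximal such that $\varphi$ is defined over
$k(X)^{p^\ell}$. All of this applies equally after further deformations, so we may assume
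that none of them lowers $\ell$.

\emph{Step 4:} Put $m=p^\ell$, and let $Y''$ be the curve with function field $K^m$. The
flag descends to the $K^m$-space $(S\otimes k(X)^m)^G$. Let $T$ be the tangent space at this
flag to the flag variety of that space; its dimension is at most $(\dim S)^2\le g$.
Formula \eqref{flag} embeds the flag variety over $K^q$ in a Grassmannian. So it embeds
$K^q\otimes_{K^m}T$ in the generic fibre of $\mathcal Hom(\NN,\BB/\NN)$.

The elements of $T$ with regular image form a vector bundle $\TT$ on $Y''$, whose pullback
to $Y'$ is a subsheaf of $\mathcal Hom(\NN,\BB/\NN)$. Every nonzero subsheaf of $\TT$ has
negative degree. Indeed, otherwise its pullback twisted by $\OO(gy)$ would have positive
Euler characteristic, contrary to \eqref{gap}. By the maximality of $\ell$, the
differential of the descended map $\varphi$ is a nonzero rational section $d\varphi$ of
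$\TT\otimes\Omega_{Y''}$. By Proposition \ref{negative} we can choose $y\in U$ such that
$H^0(\TT(y))=0$ and $d\varphi$ is regular and nonzero at $y$.

Deform by $\sigma_{1/t}$, for a parameter $t$ at $y$. The flag of the generic fibre is read
off from $\NN_s$ by \eqref{flag}, so it is rational over $k((s))$. As $\ell$ does not drop,
it descends to the $\ell$-th relative Frobenius twist. Flag varieties being proper, it
extends over the generic point of the special fibre, and it gives $\NN_s$ there by
\eqref{flag}. With $w=t^m$, the automorphism $\sigma_{1/t}$ acts on $k(X)^m$ as
\[1+s^mw^{-1}\frac{d}{dw}\pmod{s^{m+1}}.\]
Thus it preserves $N[s]$ modulo $s^m$, and the flag is constant modulo $s^m$ in both
charts. Its terms of order $m$ are vectors $\tau_0,\tau_1\in T$ with
$\tau_0-\tau_1=\pm w^{-1}d\varphi/dw$. They are regular sections of $\TT$ on the respective
charts, because $\NN_s$ is a subbundle. So $\tau_0$ is a nonzero section of $\TT(y)$, which
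is the desired contradiction.
\end{proof}

\begin{cor}\label{stabilization}
Let $X$ be any $G$-curve, and let
\[g'\ge c(g):=5f|G|q^2\max(g,|G|,q).\]
Then a finite sequence of deformations and handles turns $X$ into a maximal $G$-curve with
quotient genus $g'$.
\end{cor}
\begin{proof}
Attach handles until the quotient genus is $g_*=\max(g,|G|,q)$. Deform so that $Y$ becomes
ordinary, which is possible because the generic curve is ordinary. Apply Proposition
\ref{bounded} to each normalized module in turn. By Proposition \ref{termination}, any
number $m\ge4f|G|q^2g_*$ of general handles then suffices.
\end{proof}

\section{The existence of maximal curves}

By \emph{local data} we now mean any nonempty finite family of normal, generically \'etale
$G$-covers of formal discs, indexed by a set $\Sigma$. We call them \emph{balanced} if
$\sum_yv_y(\chi)\in\ZZ$ for every one-dimensional module $\chi$. The local data of any
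$G$-cover of a curve are balanced, since this sum is minus the degree of the line bundle
$(\chi\otimes\pi_*\OO_X)^G$.

\begin{prop}\label{existence}
There is a constant $g_1=g_1(G,p)$ such that all balanced local data belong to a $G$-curve
of quotient genus $g_1$.
\end{prop}
\begin{proof}
It suffices to find a possibly disconnected cover of a connected curve of bounded genus.
Fewer than $|G|$ handles make it connected, and further handles adjust the genus.

Let $m$ be the prime-to-$p$ part of $|G|$, and fix a primitive $m$-th root of unity $\zeta$.
A tame point of order $e$ is described by the class $[c]$ of the generator of its
stabilizer which acts on the cotangent space by $\zeta^{m/e}$. By patching, we may join two
covers at unramified points, and we may cancel a point of type $[c]$ against one of type
$[c^{-1}]$. Every cover of a disc extends to a cover of the projective line with at most
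one further branch point, which is tame \cite[Theorem 1.4.1]{Kat}. Attaching such covers does
not raise the genus, so it suffices to treat balanced tame data. These are the sums
$\sum[c_y]$ of $p$-regular classes such that $\prod c_y$ is killed by all linear characters
of $G$ of order prime to $p$.

Let $\mathcal R$ be the monoid of tame data which are realized in some genus. Cyclic covers of
the line realize $m[c]$ and $[c]+[c^{-1}]$. If $a$ and $b$ lie in a subgroup of order prime to
$p$, then $[a]+[b]+[(ab)^{-1}]$ is realized by Grothendieck's description of the
prime-to-$p$ fundamental group. Suppose that $\alpha$ and $\alpha+\alpha'$ lie in $\mathcal R$,
with $\alpha'$ effective. Then $m\alpha+\alpha'\in\mathcal R$, and cancelling against terms
$m[c^{-1}]$ gives $\alpha'\in\mathcal R$. Hence $\mathcal R$ consists of the effective sums which
vanish in $\Gamma$, the quotient of the free abelian group on the $p$-regular classes by the
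span of $\mathcal R$. Note that $m\Gamma=0$.

Let $\phi$ be a complex character of $\Gamma$. Consider the class function on $G$ which applies
$\phi$ to the class of the $p$-regular part. It is a homomorphism on every nilpotent
subgroup, so it is a virtual character by Brauer's theorem \cite[Section 11.1]{Ser}. Having
norm $1$ and degree $1$, it is a linear character, and its order divides $m$. So all balanced
tame data vanish in $\Gamma$, and hence lie in $\mathcal R$.

Finally, the terms $m[c]$ can be added without raising the genus, and up to such terms there
are only finitely many tame data.
\end{proof}

We also need that local data are determined by jets of finite order. Let $t(u)$ describe a
cover of discs, and let $\delta$ be the order of $dt/du$. Suppose that
$\tilde t\equiv t\pmod{u^\nu}$ with $\nu>2\delta+1$, where $\tilde t$ has coefficients in any
$k$-algebra. Newton's method gives $\tilde u\equiv u\pmod{u^{\nu-\delta}}$ with
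$\tilde t(u)=t(\tilde u)$. So the two covers are isomorphic. If $\nu$ is large and the group
actions agree modulo $u^\nu$, the isomorphism is equivariant.

\begin{thm}\label{theoremB}
For every finite group $G$ and prime $p$ there is a constant $g_0(G,p)$ with the following
property. For all balanced local data and all $g\ge g_0(G,p)$, there is a maximal $G$-curve
over $k$ with these local data and quotient genus $g$. Its $p$-rank representation is
\[V_\emptyset\isom\Omega_G(R_\emptyset)\oplus\bigoplus_{S\in\Irr G}P_G(S)^{\oplus\beta(S)}.\]
The $p$-rank representation of every other $G$-curve with the same local data and genus is a
direct summand of this module.
\end{thm}
\begin{proof}
Put $g_0=c(g_1)$. Proposition \ref{existence} and Corollary \ref{stabilization} give a maximal
curve over an algebraically closed extension of $k$. Spread it out over a variety over $k$,
together with the action and with sufficiently long jets of parameters exhibiting its local
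data. On a dense open subset the fibres are $G$-curves with the given local data, and the
stable ranks of Proposition \ref{stablerank} are constant. Any closed fibre over this subset is
maximal. The remaining claims follow from Theorems \ref{stalder} and \ref{theoremA}.
\end{proof}

\begin{rem}
For a maximal curve we have $V_{\Dtil}\isom\bigoplus P_G(S)^{\oplus\btil(S)}$ for every choice
of $\Sigma$. By Theorem \ref{stalder}, this determines $V_D$ for every invariant divisor $D$.
\end{rem}

For sheaves with a given monodromy group, on curves of large genus, we obtain the best
possible form of the inequalities of Pink and Miller.

\begin{cor}
Let $A$ be a finite $\FF_p[G]$-module, and let $\mathcal A$ be the associated local system on
$U$. Then
\[\dim H^1_c(U,\mathcal A)\le\sum_{S\in\Irr G}[A\otimes k:S]\cdot\min_i\bigl(h(S_i)-\eps(S_i)\bigr),\]
where the brackets denote composition multiplicities. For the curves of Theorem
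\ref{theoremB}, equality holds for all $A$.
\end{cor}
\begin{proof}
Since $H^0_c(\Util,\FF_p)=0$, we have $H^1_c(U,\mathcal A)=(A\otimes H^1_c(\Util,\FF_p))^G$. By
Artin--Schreier theory, its extension to $k$ is $\Hom_G(V_{\Dtil},A\otimes k)$. As $V_{\Dtil}$
is projective, the dimension is $\sum[A\otimes k:S]\,b(G,\Dtil,S)$.
\end{proof}

\section{General curves with a $p$-solvable group}

Fix local data, and a parameter on each of the discs. Consider stable curves of genus $g$
with marked points indexed by $\Sigma$, together with sufficiently long jets of parameters at
these points. Let $\ol\HH_g$ be the stack of connected $G$-covers of such curves which have the
given form at the marked points, are admissible at the nodes, and are \'etale elsewhere. Let
$\HH_g$ be the locus of smooth covers. Every $G$-curve with these local data and quotient genus
$g$ occurs in $\HH_g$.

By the discussion before Theorem \ref{theoremB}, the condition at a marked point says that a
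finite jet of the cover lies in a given orbit under changes of the parameter $u$. It is
therefore locally closed, and $\ol\HH_g$ is algebraic. By patching, a deformation of a cover
amounts to a deformation of the base with its jets, together with roots of the smoothing
parameters. So $\ol\HH_g$ is smooth, its nodes can be smoothed independently, and $\HH_g$ is
\'etale over the stack of base curves. The maximal curves form an open substack of $\HH_g$, by
Theorem \ref{theoremA} and the semicontinuity of ranks.

Let $Z$ be a component of $\ol\HH_g$. The triples $(X,x_1,x_2)$, with $X$ in $Z$ and with $x_1,x_2$
smooth unmarked points in distinct orbits, form an irreducible family. The covers obtained by
identifying the two orbits thus lie in a single component $Z^+$ of $\ol\HH_{g+1}$. We write
$Z^{+m}$ for the $m$-th iterate. By Corollary \ref{stabilization}, for any group $G$,
\begin{equation}\label{good}
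Z^{+m}\text{ contains a maximal curve whenever }g+m\ge c(g).
\end{equation}

Recall that $G$ is \emph{$p$-solvable} if each of its chief factors is a $p$-group or has order
prime to $p$.

\begin{thm}\label{theoremC}
If $G$ is $p$-solvable, the constant $g_0(G,p)$ can be chosen so that, for all local data and
all $g\ge g_0(G,p)$, the maximal curves are dense in $\HH_g$.
\end{thm}
\begin{proof}
We show by induction on $|G|$ that there is a constant $g_2(G,p)$ such that every component $Z$
of genus $g\ge g_2$ is of the form $Z_0^{+m}$, with $Z_0$ of genus $g_2$. By \eqref{good}, the
theorem follows for any $g_0\ge c(g_2)$.

\emph{Step 1:} Call a set of nodes of the base curve \emph{free} if the cover is \'etale over
them and their removal leaves the base connected. It suffices to find in $Z$ a cover with a free
set of $g-\gamma$ nodes, where $\gamma$ depends only on $G$ and $p$. Indeed, normalizing the cover
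over this set leaves at most $|G|$ connected components. We can select $|G|$ of the nodes which
suffice to join them. Smooth these, and all nodes outside the set. The resulting cover has
connected normalization, so we may take $g_2=\gamma+|G|$.

For trivial $G$ such a cover exists, since the stack of base curves is irreducible. Otherwise
let $N$ be a minimal normal subgroup, and put $G'=G/N$. Division by $N$ is \'etale on $\HH_g$, so it
maps $Z\cap\HH_g$ onto a dense open part of a component $Z'$ for the group $G'$. Given any point
$X_0'$ of $Z'$, there is thus a family $\XX'$ in $Z'$ over $R=k[[s]]$, with special fibre $X_0'$,
whose generic fibre is $X/N$ for some smooth $X$ in $Z$. We will choose $X_0'$ so that $X$
extends over $R$. Finite extensions of $R$ will be made without mention.

\emph{Step 2:} Let $|N|$ be prime to $p$. By induction $Z'=(Z_0')^{+m}$ with $m=g-g_2(G',p)$. Let
the $2m$ attaching points of the handles tend to a single unramified point of a smooth member
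of $Z_0'$. In the limit the base acquires a tail of genus $m$ over which the cover is trivial.
Smoothing the tail gives our point $X_0'$ of $Z'$.

By Abhyankar's lemma and purity, the $N$-cover $X\to X/N$ extends to an admissible cover of $\XX'$.
It is a Kummer cover along the marked sections, so the local data remain constant. Its special
fibre is thus a point of $Z$. Over the tail it is induced from an $N$-cover, branched at most at
the point of attachment.

We now vary this $N$-cover, keeping the rest fixed. The stack of admissible $N$-covers is smooth
and proper over $\ZZ[1/|N|]$ \cite{ACV}, so degenerations within a component can be found
topologically. We use an argument of Dunfield and Thurston \cite{DT}. On a punctured surface of
genus at least $|N|$, with standard generators $a_i,b_i$, two of the products
$1,a_1,a_1a_2,\dots$ have the same image in $N$. Their quotient is represented by a nonseparating
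simple loop with trivial monodromy. Pinching this loop and repeating produces a free set of
$m-|N|$ nodes, as required.

\emph{Step 3:} Let $N$ be an elementary abelian $p$-group. By induction $Z'=(Z_1')^{+m}$, where
$m=g-g_0(G',p)$ and $Z_1'$ contains a maximal curve $X_1'$. Let $X_0'$ be obtained from $X_1'$ by
identifying $m$ pairs of free orbits. Its $p$-rank exceeds that of $X_1'$ by $m|G'|$. Raising the
genus by $m$ raises each $\beta(S)$ by $m\dim S$, and so raises the bound of Theorem
\ref{theoremA} on the $p$-rank by the same amount $m|G'|$. Therefore the injective map
\begin{equation}\label{special}
H^1(X_0',\FF_p)=H^1(\XX',\FF_p)\To H^1(X/N,\FF_p)
\end{equation}
to the cohomology of the geometric generic fibre is bijective.

The cover $X\to X/N$ is given by Artin--Schreier classes whose polar parts at the marked points
are constant. Consider one of them. Its polar parts define an element of $H^1(\XX',\OO)$. On this
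group $F-1$ is surjective, because $R$ is complete with algebraically closed residue field. So
there is an Artin--Schreier cover of $\XX'$ with these polar parts which is \'etale elsewhere. Its
class differs from the given one by an unramified class on the geometric generic fibre, and this
extends to $\XX'$ by \eqref{special}.

Hence the normalization of $\XX'$ in $X$ is constant along the marked sections and \'etale over
$\XX'$ away from them. Its special fibre is a point of $Z$ with a free set of $m$ nodes.
\end{proof}

\begin{cor}
If $G$ is $p$-solvable and $g\ge g_0(G,p)$, then every connected \'etale $G$-cover of the geometric
generic curve of genus $g$ is ordinary.
\end{cor}
\begin{proof}
Mark a generic point and a generic jet. The cover then defines a generic point of $\HH_g$, so it is
maximal. All $v_y$ and $\eps$ vanish, hence $\btil(S)=g\dim S$ and $V_{\Dtil}\isom k[G]^g$. This is
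all of $H^0(X,\Omega_X(\Dtil))$, for reasons of dimension.
\end{proof}

\begin{rem}
The constant in Theorem \ref{theoremC} must depend on $G$, since the non-ordinary covers of
\cite{Ray2} have solvable groups and exist in every genus $g\ge2$. By \eqref{good}, the theorem holds
for any group for which all components arise from bounded genus by attaching handles. We have
proved this property only for $p$-solvable groups.
\end{rem}

\begin{thebibliography}{Nak2}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti, A. Vistoli, \emph{Twisted bundles and admissible covers},
Comm. Algebra \textbf{31} (2003).

\bibitem[Bla]{Bla} R. Blache, \emph{Generic ordinarity for abelian coverings of the projective line},
arXiv:2607.21033.

\bibitem[Bor]{Bor} N. Borne, \emph{A relative Shafarevich theorem}, Math. Z. \textbf{248} (2004).

\bibitem[Bou]{Bou} I. Bouw, \emph{The $p$-rank of ramified covers of curves}, Compositio Math.
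\textbf{126} (2001).

\bibitem[Che]{Che} C. Chevalley, \emph{The algebraic theory of spinors}, Columbia Univ. Press, 1954.

\bibitem[DT]{DT} N. Dunfield, W. Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math.
\textbf{166} (2006).

\bibitem[Fay]{Fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352,
Springer, 1973.

\bibitem[HS]{HS} D. Harbater, K. Stevenson, \emph{Patching and thickening problems}, J. Algebra
\textbf{212} (1999).

\bibitem[Kat]{Kat} N. Katz, \emph{Local-to-global extensions of representations of fundamental groups},
Ann. Inst. Fourier \textbf{36} (1986).

\bibitem[LL]{LL} A. Landesman, D. Litt, \emph{Geometric local systems on very general curves and
isomonodromy}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[LMS]{LMS} Y. Lin, E. Mantovan, D. Singhal, \emph{Abelian covers of $\mathbb P^1$ of $p$-ordinary
Ekedahl-Oort type}, arXiv:2303.13350.

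\bibitem[Mil]{Mil} C. Miller, \emph{Equicharacteristic \'etale cohomology in dimension one},
arXiv:0906.4093.

\bibitem[Mum]{Mum} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{4} (1971).

\bibitem[Nak1]{Nak1} S. Nakajima, \emph{On generalized Hasse-Witt invariants of an algebraic curve}, in:
Galois groups and their representations (Nagoya, 1981), North-Holland, 1983.

\bibitem[Nak2]{Nak2} S. Nakajima, \emph{Equivariant form of the Deuring-\v{S}afarevi\v{c} formula for
Hasse-Witt invariants}, Math. Z. \textbf{190} (1985).

\bibitem[Pin]{Pin} R. Pink, \emph{Euler-Poincar\'e formula in equal characteristic under ordinariness
assumptions}, Manuscripta Math. \textbf{102} (2000).

\bibitem[Ray1]{Ray1} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math.
France \textbf{110} (1982).

\bibitem[Ray2]{Ray2} M. Raynaud, \emph{Rev\^etements des courbes en caract\'eristique $p>0$ et
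ordinarit\'e}, Compositio Math. \textbf{123} (2000).

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem[Sha]{Sha} S. Shatz, \emph{The decomposition and specialization of algebraic families of vector
bundles}, Compositio Math. \textbf{35} (1977).

\bibitem[Sta]{Sta} N. Stalder, \emph{On $p$-rank representations}, arXiv:math/0402340.

\bibitem[Wew]{Wew} S. Wewers, \emph{Deformation of tame admissible covers of curves}, in: Aspects of
Galois theory, Cambridge Univ. Press, 1999.

\bibitem[WY]{WY} M. M. Wood, T. Yasuda, \emph{Mass formulas for local Galois representations and quotient
singularities. I}, Int. Math. Res. Not. (2015).

\bibitem[Zha]{Zha} B. Zhang, \emph{Rev\^etements \'etales ab\'eliens de courbes g\'en\'eriques et
ordinarit\'e}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{1} (1992).

\end{thebibliography}

\end{document}
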